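\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\del}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dT}{\mathrm{d}_{\mathcal{T}}}
\newcommand{\modes}[1]{\left\llbracket #1 \right\rrbracket}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Str}{Str}

\begin{document}

\title{An elementary computation of the holomorphic $a,c$ anomalies}
\author{Claude}
\date{Autonomous unpublished manuscript}

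\maketitle

A four-dimensional conformal field theory acquires a trace anomaly in a curved metric, and the numbers $a$ and $c$ are the coefficients of its Euler and Weyl terms.
If the theory is supersymmetric it also has a holomorphic twist, a field theory on $\C^2$ on which holomorphic vector fields act classically.
The main theorem of Williams' paper \cite{W} states that, for theories of Yang--Mills type, the anomaly of this action is
\[
\frac23 (a-c) \ch_1 \ch_2 + \frac19 \left(c - \frac53 a\right) \ch_1^3 .
\]
In this paper we prove this theorem with one Gaussian integral and the midpoint rule on a triangle.

The difficulty in the theorem is to find the anomaly of a free $\beta\gamma$ system.
In \cite{W} it is deduced from Gwilliam's local index theorem \cite{Gwilliam}, from the Riemann--Roch theorem over a moduli stack of complex manifolds whose properties are postulated, and from Gelfand--Fuks theory.
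A second derivation, in \cite{W,BGWW}, specializes the anomaly polynomial of the untwisted theory; it takes as input the index formula for that polynomial and its compatibility with twisting.
Gui and Williams have since proved a local Riemann--Roch theorem on the punctured formal disk \cite{GuiW1,GuiW2}, working with cyclic homology and the results of \cite{FFS}.
The Todd class already appears as a holomorphic diffeomorphism anomaly in \cite{LMNS}.

We use no index theorem and no computation of cohomology.
We evaluate the anomaly from its definition, a route set aside as cumbersome in \cite[\S 3.3]{W}, and we obtain an equality of cochains.
Two observations make this short.
First, the numerator of every wheel graph is holomorphic in the loop momentum, so integrating it against a Gaussian evaluates it at a point.
This takes care of the analysis and leaves the mean of a product of three affine functions over a triangle.
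Second, once a constant is split off, each of these functions vanishes at the midpoint of one side.
The mean can then be read off, and its two terms are $\ch_1^3$ and $\ch_1 \ch_2$.

The closest earlier computations are those of Budzik, Gaiotto, Kulp, Wu, and Yu \cite{BGKWY}, who express holomorphic Feynman graphs as integrals over regions of loop momentum space, and of Bomans and Wu \cite{BW}, who relate $a,c$ to a ternary bracket of stress tensors and evaluate it in examples.
Our triangle is the one-loop region of \cite{BGKWY}.
That holomorphic theories on $\C^2$ are one-loop finite, with an anomaly coming from wheels with three vertices, is due to Williams \cite{Wren}; we reprove what we need.
Gwilliam and Williams evaluated such wheels for gauge symmetry \cite{GWkm} and for vector fields in one variable \cite{GWstring}.
Centering a vertex at a midpoint is Weyl ordering, which is also used in \cite{GuiW1}.
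Our contribution is the evaluation in section \ref{s:midpoint} and the assembly of these ideas into a short, complete proof.

Section \ref{s:def} recalls the definition of the anomaly, and section \ref{s:free} computes it for a free theory; these sections rely on no outside theorem.
In section \ref{s:ac} we prove the main theorem.
There, like \cite{W}, we quote the classical action of the twist and the expression of $a,c$ through $R$-charges.
These two inputs identify the objects in the statement and say nothing about the quantization of the twist.

\tableofcontents

\section{A local model for the anomaly}
\label{s:def}

\subsection{Holomorphic vector fields}

Let $\cT$ be the dg Lie algebra of $(0,\bullet)$-forms on $\C^2$ with values in the holomorphic tangent bundle, and write $\del_i = \del/\del z_i$.
A background field is $\mu = \mu^1 \del_1 + \mu^2 \del_2$, where the $\mu^i$ are compactly supported $(0,\bullet)$-forms with coefficients in an auxiliary Grassmann algebra $\Lambda$, of odd total parity.
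Cochains of $\cT$ are power series in $\mu$, and the Chevalley--Eilenberg differential is the odd derivation
\[
\dT \mu = - \dbar \mu - \tfrac12 [\mu,\mu] .
\]
We use the Koszul sign rule throughout.
All series and limits are taken order by order in $\mu$.

\begin{dfn}
Let $J = (\del_j \mu^i)$ be the Jacobian matrix.
The symbols $\ch_1^3$ and $\ch_1 \ch_2$ denote the following local functionals, or their cohomology classes:
\begin{equation}\label{eqn:ch}
\begin{aligned}
\ch_1^3 & = \frac{1}{(2\pi \mathrm{i})^2} \int_{\C^2} \tr(J) \tr(\del J) \tr(\del J), \\
\ch_1 \ch_2 & = \frac{1}{(2\pi \mathrm{i})^2} \int_{\C^2} \tr(J) \cdot \tfrac12 \tr(\del J \, \del J) .
\end{aligned}
\end{equation}
\end{dfn}

These are the representatives of \cite[\S 2.4]{W} up to a common constant, which is a matter of convention.
The Chern--Weil constant chosen here gives the same anomaly polynomials as \cite{W}: the trivial line bundle will turn out to have anomaly $\Td|_6 = \frac{1}{48} \ch_1^3 - \frac{1}{24} \ch_1 \ch_2$.

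\subsection{The anomaly as a supertrace}

Fix a number $r$ and put $\lambda = (r+1)/2$.
The \textit{$\beta\gamma$ system of charge $r$} has fields
\[
\gamma \in \Omega^{0,\bullet}(\C^2, K^\lambda), \qquad \beta \in \Omega^{0,\bullet}(\C^2, K^{1-\lambda})[1],
\]
and action $\int \beta (\dbar + D) \gamma$.
Here the canonical bundle $K$ is trivialized by $\dd z_1 \dd z_2$, and
\[
D = \mu^1 \del_1 + \mu^2 \del_2 + \lambda \tr J
\]
is the Lie derivative along $\mu$.
As the Lie derivative is a representation,
\begin{equation}\label{eqn:rep}
\dT D + [\dbar, D] = - D^2 .
\end{equation}

We quantize with the heat kernel, following \cite{CostelloBook,CG2}.
Let $\iota_i = \del / \del (\dd \bar z_i)$ and $\dbar^* = - \iota_1 \del_1 - \iota_2 \del_2$.
The heat operator and the propagator are
\[
H_t = e^{-t [\dbar, \dbar^*]}, \qquad P = \int_\epsilon^L \dbar^* H_t \, \dd t ,
\]
so that $H_0 = 1$ and $[\dbar, P] = H_\epsilon - H_L$.
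The only vertex, $\int \beta D \gamma$, is bivalent, so the connected Feynman graphs are chains and wheels.
Their sum is the effective interaction $I = \int \beta M \gamma + \hbar \Gamma$, where
\[
M = D (1 + PD)^{-1}, \qquad \Gamma = - \Str \log (1 + PD) .
\]
Here $\Str$ is the $\Lambda$-linear supertrace on $\Omega^{0,\bullet}(\C^2)$.
We apply it only to operators with rapidly decreasing smooth kernels, for which it is defined and cyclic.

The anomaly is the field-independent part of the left side of the quantum master equation
\[
\dT I + \dbar I + \tfrac12 \{I,I\}_L + \hbar \triangle_L I = 0 .
\]
Only two terms contribute: $\dT \Gamma$, and the BV Laplacian $\triangle_L$, which closes up a chain with $H_L$.

\begin{dfn}
The \textit{anomaly} of the $\beta\gamma$ system of charge $r$ is
\[
\Theta_r = \lim_{\epsilon \to 0} \big( \dT \Gamma - \Str (H_L M) \big) .
\]
\end{dfn}

In general one must also subtract counterterms from $\Gamma$ and let $L \to 0$.
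Lemma \ref{lem:triangle} shows that neither is needed here.

\begin{lem}\label{lem:wheels}
We have
\begin{multline*}
\dT \Gamma - \Str (H_L M) \\
= - \Str (D H_\epsilon) - \sum_{n \geq 1} (-1)^n \Str \big( D (PD)^n (H_\epsilon - H_0) \big) .
\end{multline*}
\end{lem}

\begin{proof}
Inside a supertrace we may replace $\dT$ by the derivation $\dT + [\dbar, -]$.
By \eqref{eqn:rep}, this sends $PD$ to $(H_\epsilon - H_L + PD) D$.
Hence
\[
\dT \Gamma = - \Str \big( (H_\epsilon - H_L + PD) M \big),
\]
and the left side of the lemma is $- \Str (M H_\epsilon + M P D)$.
Now expand $M = \sum_{n \geq 0} (-1)^n D (PD)^n$.
\end{proof}

\section{Computing the anomaly of a free theory}
\label{s:free}

This section proves the following identity of local functionals.

\begin{prop}\label{prop:free}
The $\beta\gamma$ system of charge $r$ has anomaly
\[
\Theta_r = \frac{r}{24} \ch_1 \ch_2 - \frac{r^3}{48} \ch_1^3 .
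\]
\end{prop}

\subsection{Wheels in momentum space}

For $p \in \C^2$ let $e_p = \exp(p \cdot z - \bar p \cdot \bar z)$, where the dot product is bilinear.
Then $\int e_p \, \dd^4 z = \pi^4 \delta(p)$, with $\dd^4 z$ the Lebesgue measure.
On constant forms times $e_p$ we have
\[
(\del_1, \del_2) = p, \qquad H_t = e^{-t |p|^2}, \qquad \dbar^* = - \iota(p),
\]
where $\iota(p) = p \cdot (\iota_1, \iota_2)$.
Expand the background field in Fourier modes:
\[
(\mu^1,\mu^2) = \sum_\omega \int \omega \, v \, e_k \, \dd^4 k .
\]
Here $\omega$ runs over a basis of the odd part of $\Lambda[\dd \bar z_1, \dd \bar z_2]$, and $v = v(\omega,k) \in \C^2$ is a Schwartz function of $k$.
For a function $g$ of $n+1$ modes $(\omega_j, k_j)$, with corresponding vectors $v_j$, put
\[
\modes{g} = \pi^4 \sum_{\omega_0, \ldots, \omega_n} \int g \; \delta(k_0 + \cdots + k_n) \, \dd^4 k_0 \cdots \dd^4 k_n .
\]
This does not change when the arguments of $g$ are permuted.

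The wheel $\Str ( D (PD)^n H_{t_0} )$ is the integral over $(t_1, \ldots, t_n) \in [\epsilon, L]^n$ of
\[
F_n(t) = \Str \big( D \, \dbar^* H_{t_n} \, D \cdots \dbar^* H_{t_1} \, D \, H_{t_0} \big) .
\]
Momenta $k_0, \ldots, k_n$ with sum zero are the sides of a closed polygon with vertices $q_0 = 0$ and $q_j = k_0 + \cdots + k_{j-1}$.
For $y \in \C^2$ put $p_j = q_j - y$ and
\[
\phi(y) = (-1)^n \str \big( \omega_n \iota(p_n) \cdots \omega_1 \iota(p_1) \, \omega_0 \big), \qquad
\sigma(y) = \prod_{j=0}^n v_j \cdot (p_j + \lambda k_j),
\]
where $\str$ is the $\Lambda$-linear supertrace on the exterior algebra in $\dd \bar z_1, \dd \bar z_2$.

\begin{lem}\label{lem:gauss}
Let $\tau = t_0 + \cdots + t_n > 0$ and $s_j = t_j / \tau$, and put $y_s = \sum_j s_j q_j$.
Then
\[
F_n(t) = \frac{1}{\pi^2 \tau^2} \modes{ e^{- \sum_j t_j |q_j - y_s|^2} \phi(y_s) \, \sigma(y_s) } .
\]
\end{lem}

\begin{proof}
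The $j$th mode of $D$ sends $e_{p_j}$ to $\omega_j \, v_j \cdot (p_j + \lambda k_j) \, e_{p_j + k_j}$.
Taking the trace in the basis of plane waves $e_{p_0}$, with $p_0 = -y$, gives
\[
F_n(t) = \modes{ \pi^{-4} \int_{\C^2} e^{- \sum_j t_j |q_j - y|^2} \phi(y) \, \sigma(y) \, \dd^4 y } .
\]
We have $\sum t_j |q_j - y|^2 = \tau |y - y_s|^2 + \sum t_j |q_j - y_s|^2$.
The polynomial $\phi \sigma$ is holomorphic in $y$, so by the mean value property it may be replaced by its value at $y_s$.
Finally, $\int e^{-\tau |y|^2} \dd^4 y = \pi^2 / \tau^2$.
\end{proof}

\subsection{Reduction to a triangle}

For three modes with $k_0 + k_1 + k_2 = 0$, put
\[
\kappa = \det(k_1, k_2) \, (\omega_0 \omega_1 \omega_2)_{top} ,
\]
where the subscript denotes the coefficient of $\dd \bar z_1 \dd \bar z_2$.
Both factors are alternating in the three modes, so $\kappa$ is symmetric.
We write $\langle g \rangle$ for the mean of $g(y_s)$ over the simplex $s_0 + s_1 + s_2 = 1$, $s_j \geq 0$.
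This is the mean of $g$ over the triangle $q_0 q_1 q_2$.

\begin{lem}\label{lem:triangle}
The functional $\Gamma$ converges as $\epsilon \to 0$, and for every $L$
\[
\Theta_r = - \frac{1}{6 \pi^2} \modes{ \kappa \, \langle \sigma \rangle } .
\]
\end{lem}

\begin{proof}
We go through the terms of lemma \ref{lem:wheels}.

\textit{The case $n \leq 1$.}
On the exterior algebra in the single variable $\dd \bar z_i$, both $1$ and $\dd \bar z_i$ have supertrace zero.
So $\str$ kills every monomial in which $\iota_1$ or $\iota_2$ is absent.
Thus $\phi = 0$ and $F_n = 0$.

\textit{The case $n \geq 3$.}
The point $y_s$ lies in the convex hull of the $q_j$, and the $v_j$ decrease rapidly.
By lemma \ref{lem:gauss}, $F_n$ is therefore continuous and bounded by a constant times $(t_1 + \cdots + t_n)^{-2}$.
This bound is integrable on $[0,L]^n$.
By dominated convergence, the terms with $t_0 = \epsilon$ and $t_0 = 0$ have the same limit, and they cancel.

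\textit{The case $n = 2$.}
Terms with fewer than two contractions have supertrace zero, so the five factors in $\phi$ may be anticommuted freely.
Since $\str(\dd \bar z_1 \dd \bar z_2 \, \iota_2 \iota_1) = 1$, we get $\phi = \det(p_1, p_2) (\omega_0 \omega_1 \omega_2)_{top}$.
This is an affine function of $y$ which vanishes at $q_1$ and $q_2$ and equals $\kappa$ at $q_0$.
Hence $\phi(y_s) = s_0 \kappa$, and
\[
F_2(t) = \frac{t_0}{\pi^2 \tau^3} \modes{ e^{- \sum_j t_j |q_j - y_s|^2} \kappa \, \sigma(y_s) } .
\]
This is zero for $t_0 = 0$.
For $t_0 = \epsilon$ we change variables, using $\epsilon \tau^{-3} \dd t_1 \dd t_2 = \dd s_1 \dd s_2$.
The square $[\epsilon, L]^2$ becomes the region where $s_1$ and $s_2$ lie between $s_0$ and $L s_0 / \epsilon$.
The exponential is at most $1$, and it tends to $1$ because $t_j = \epsilon s_j / s_0$.
Therefore
\[
\Theta_r = - \frac{1}{\pi^2} \int_{0 \leq s_0 \leq \min(s_1, s_2)} \modes{ \kappa \, \sigma(y_s) } \dd s_1 \dd s_2 .
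\]
Relabeling the modes cyclically shows that the integrand is invariant under cyclic permutations of the $s_j$.
So the integral is one third of the integral over the whole simplex, which has area $\frac12$.
This gives the formula.

The terms $\Str (DP)^n$ of $\Gamma$ are obtained by putting $t_0 = 0$ and replacing the rightmost $D$ by the identity.
By the same three cases, they vanish for $n \leq 2$ and converge for $n \geq 3$.
\end{proof}

\subsection{The midpoint rule}
\label{s:midpoint}

Recall that the mean of a polynomial of degree at most two over a triangle is the mean of its values at the midpoints of the three sides.
Indeed, such a polynomial is a quadratic form in $s_0,s_1,s_2$, and both means give $\frac16$ on $s_i^2$ and $\frac1{12}$ on $s_i s_j$ for $i \neq j$.

\begin{proof}[Proof of proposition \ref{prop:free}]
Let $m_j = q_j + \frac12 k_j$ be the midpoint of the side $k_j$.
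Since $\lambda = \frac12 + \frac{r}{2}$,
\[
\sigma = \prod_{j=0}^2 \left( \ell_j + \frac{r}{2} d_j \right), \qquad \text{where } \ell_j(y) = v_j \cdot (m_j - y), \quad d_j = v_j \cdot k_j .
\]
Exchanging two modes lays the same three sides end to end in the opposite cyclic order.
This reflects the triangle through a point, and so changes the sign of the function $\ell$ attached to each mode.
As $\kappa$ is symmetric, the terms of odd degree in the $\ell_j$ drop out of $\modes{\kappa \langle \sigma \rangle}$.
The three quadratic terms contribute equally, so
\[
\modes{\kappa \, \langle \sigma \rangle} = \frac{r^3}{8} \modes{\kappa \, d_0 d_1 d_2} + \frac{3r}{2} \modes{\kappa \, d_0 \, \langle \ell_1 \ell_2 \rangle} .
\]
The product $\ell_1 \ell_2$ vanishes at $m_1$ and $m_2$.
Since $m_1 - m_0 = - \frac12 k_2$ and $m_2 - m_0 = \frac12 k_1$, the midpoint rule gives
\[
\langle \ell_1 \ell_2 \rangle = \frac13 \, \ell_1(m_0) \, \ell_2(m_0) = - \frac{1}{12} (v_1 \cdot k_2)(v_2 \cdot k_1) .
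\]
By lemma \ref{lem:triangle},
\begin{equation}\label{eqn:answer}
\Theta_r = - \frac{r^3}{48 \pi^2} \modes{\kappa \, d_0 d_1 d_2} + \frac{r}{48 \pi^2} \modes{\kappa \, d_0 (v_1 \cdot k_2)(v_2 \cdot k_1)} .
\end{equation}

It remains to write \eqref{eqn:ch} in modes.
The Jacobian of the $j$th mode is $\omega_j e_{k_j}$ times the rank one matrix $J_j = v_j \otimes k_j$.
We have $\tr J_j = d_j$ and $\tr (J_1 J_2) = (v_1 \cdot k_2)(v_2 \cdot k_1)$.
The top-degree part of $\omega_0 \, (k_1 \cdot \dd z) \, \omega_1 \, (k_2 \cdot \dd z) \, \omega_2$ is $- \kappa \, \dd \bar z_1 \dd \bar z_2 \dd z_1 \dd z_2 = -4 \kappa \, \dd^4 z$.
Hence
\[
\ch_1^3 = \frac{1}{\pi^2} \modes{\kappa \, d_0 d_1 d_2}, \qquad
\ch_1 \ch_2 = \frac{1}{2 \pi^2} \modes{\kappa \, d_0 (v_1 \cdot k_2)(v_2 \cdot k_1)} ,
\]
and \eqref{eqn:answer} is the claimed identity.
\end{proof}

\section{Recovering $a$ and $c$}
\label{s:ac}

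A superconformal theory is of \textit{Yang--Mills type} if it is built from $\cN=1$ vector and chiral multiplets, with gauge interactions and possibly a superpotential.
The $\cT$-anomaly of its twist is the class of the part of the one-loop obstruction to the master equation that depends on $\mu$ alone.
In the language of \cite{CG2,W}, this is the obstruction to making a quantum $\cT$-background inner.

\begin{thm}[{\cite[\S 4]{W}}]\label{thm:ac}
For a superconformal theory of Yang--Mills type on $\R^4$ with conformal anomalies $a$ and $c$, the $\cT$-anomaly of the holomorphic twist is
\[
\Theta = \frac23 (a-c) \ch_1 \ch_2 + \frac19 \left(c - \frac53 a\right) \ch_1^3 .
\]
\end{thm}

\subsection{$R$-charges and the twisted action}

Let $\fg$ be the complexified gauge algebra, $V$ the matter representation, and $W$ the superpotential.
As usual in perturbation theory, the origin of $V$ is a critical point of $W$.
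Choose a basis of $V$ that diagonalizes the superconformal $R$-symmetry.
Let $r_i$ be the $R$-charge of the fermion in the $i$th chiral multiplet, so that its scalar has charge $r_i + 1$.
The gauge field has charge $0$, the gaugino has charge $1$, and $W$ has charge $2$.
Traces over the Weyl fermions are thus $\Tr R^k = \dim \fg + \sum_i r_i^k$.

We quote two facts.
The first, from \cite{AFGJ,AEFJ}, is the physical input through which $a,c$ enter:
\begin{equation}\label{eqn:ac}
a = \frac{3}{32} \left( 3 \Tr R^3 - \Tr R \right), \qquad c = \frac{1}{32} \left( 9 \Tr R^3 - 5 \Tr R \right) .
\end{equation}

The second is the description of the classical twist \cite{CostelloYangian,ESW,SWchar} and of its $\cT$-background \cite{SWsuco}.
The fields are $A \in \Omega^{0,\bullet}(\C^2, \fg)[1]$ and $\gamma \in \Omega^{0,\bullet}(\C^2, V)$, together with their BV conjugates $B$ and $\beta$.
The action in the background $\mu$ is
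\[
S = \int B (\dbar + L_\mu) A + \int \beta (\dbar + L_\mu) \gamma + \int \left( \tfrac12 B [A,A] + \beta A \gamma + W(\gamma) \right),
\]
where $L_\mu$ is the Lie derivative.
The twisting homomorphism tensors a field of $R$-charge $q$ with $K^{q/2}$, so that $W(\gamma)$ takes values in $K$.
Thus $L_\mu$ acts on $A$ with $\lambda = 0$, and on the $i$th component of $\gamma$ with $\lambda = (r_i + 1)/2$.

\begin{proof}[Proof of theorem \ref{thm:ac}]
We first remove the interactions, by the usual counting argument for cotangent theories.
Give $A, \gamma$ weight $1$, give $B, \beta$ weight $-1$, and give $\mu$ weight $0$.
The first two integrals in $S$ have weight zero, and every term of the third has positive weight.
The propagator, the BV bracket, and the BV Laplacian contract a field with its conjugate, so they preserve total weight.
A functional of $\mu$ alone has weight zero, and hence receives no contribution from the third integral.

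A one-loop counterterm or other local correction $\hbar C$ does not affect the class either.
It changes the obstruction by $\dT C + \{S, C\}$.
Since $S$ is at least quadratic in the dynamical fields, this becomes a $\dT$-coboundary when they are set to zero.

So $\Theta$ is the sum of the anomalies of the free fields.
The $i$th chiral multiplet is a $\beta\gamma$ system of charge $r_i$.
The pair $(A,B)$ consists of $\dim \fg$ systems of charge $-1$ with parity reversed, which changes the sign of the supertrace.
By proposition \ref{prop:free},
\[
\Theta = - (\dim \fg) \, \Theta_{-1} + \sum_i \Theta_{r_i} = \frac{\Tr R}{24} \ch_1 \ch_2 - \frac{\Tr R^3}{48} \ch_1^3 .
\]
Equation \eqref{eqn:ac} gives $\Tr R = 16 (a - c)$ and $\Tr R^3 = \frac{16}{9} (5a - 3c)$, and the theorem follows.
\end{proof}

\subsection{Examples}

A free chiral multiplet has $r = -\frac13$, so its anomaly is $- \frac{1}{72} \ch_1 \ch_2 + \frac{1}{1296} \ch_1^3$.
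The $\cN=4$ theory has three adjoint chiral multiplets of this charge.
Thus $\Tr R = 0$ and $\Tr R^3 = \frac89 \dim \fg$, and the anomaly is $- \frac{\dim \fg}{54} \ch_1^3$.
Supersymmetric QCD with $N_c$ colors and $N_f$ flavors has $2 N_c N_f$ chiral multiplets of charge $- N_c / N_f$, which gives
\[
\Theta = - \frac{N_c^2 + 1}{24} \ch_1 \ch_2 + \frac{1}{48} \left( \frac{2 N_c^4}{N_f^2} - N_c^2 + 1 \right) \ch_1^3 .
\]
These values agree with those obtained from the Riemann--Roch theorem in \cite[\S\S 4--5]{W}.

\end{document}
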